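\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Critical Collapse of Temporal Coherence in Photon Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The coherence time of a photon condensate in a dye-filled microcavity can fall when further modes condense, and this has been attributed to static correlations between the modes.
This paper shows that static correlations alone do not have this effect: with the dye held at its mean excitation, each spectral line obeys a Schawlow--Townes law exactly.
A real breakdown occurs when the dye fluctuates.
Intermode correlations then turn the critical intensity noise of a newly condensing mode into frequency noise of the condensate.
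For $N$ molecules, the coherence time falls from order $N$ to order $\sqrt N$ while the population stays of order $N$.
The limiting correlation function is derived throughout the threshold region, and the coupling that controls it is found in closed form for a harmonic trap.
\end{abstract}
\maketitle

Light becomes more coherent as it accumulates in a single mode. Each spontaneously emitted photon disturbs the phase less when the field is stronger, which gives the Schawlow--Townes law $\tau\propto n$ between coherence time and photon number~\cite{ST}. The same law is predicted for a single-mode Bose--Einstein condensate of photons in a dye-filled microcavity~\cite{Klaers,KK15}. The influence of a finite dye reservoir on one condensed mode has been studied in detail~\cite{VW,Weitz26}, and critical slowing of the intensity has recently been measured at the condensation threshold~\cite{Schofield26}.

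Less is understood at stronger pumping, where experiments find that the coherence time decreases as more modes condense~\cite{Marelic,Walker}. Tang, Dhar, Oulton, Nyman and Mintert~\cite{Tang} proposed that intermode correlations are responsible. In their account, the gain of the ground mode drops below its clamped value at the threshold of a second mode. This shortens the coherence time, while the correlations keep the population high. Their calculation factorizes photons and molecules~\cite{Tang2}.

Related effects are known in lasers, where intensity noise broadens a line by shifting its frequency~\cite{Henry}. A weak side mode broadens the main line~\cite{KP,Pan}, by an amount that grows as the cube of its intensity~\cite{KP}. A lasing side mode contributes in inverse proportion to its intensity~\cite{Pick}. Both laws diverge at the threshold of the side mode, and this region has been treated by numerical integration~\cite{Pick,Cerjan}. Linearized theories of a single lasing mode~\cite{AC} do not reach it either.

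This paper first shows that the decrease found in Ref.~\cite{Tang} does not follow from the factorized equations. It then solves the threshold region without factorization, in the limit of many molecules. Intermode correlations do cause a breakdown, by a different mechanism that needs no refractive nonlinearity. The solution gives the depth of the collapse, its extent in pump rate and the line shape, and it joins the two side-mode laws.

The model is that of Refs.~\cite{KK16,Tang2}. There are $M$ modes with real mode functions $\psi_p(\mathbf r)$, frequencies $\omega_p$ and loss rate $\kappa$. The molecules have density $N\,d\mu(\mathbf r)$, are pumped at rate $\Gamma_\uparrow(\mathbf r)$ and decay at rate $\Gamma_\downarrow$. Their absorption and emission rates are written as $\cA_p/N$ and $\cE_p/N$, so that the collective rates stay fixed as $N$ grows. The dye is divided into finitely many cells, in each of which a fraction $f(\mathbf r)$ is excited. The local gain and the net gain matrix are
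\begin{align}
g_q(\mathbf r)&=\cE_q f-\cA_q(1-f),\nonumber\\
G_{pq}&=\int\! d\mu\,\psi_p\psi_q g_q-\kappa\delta_{pq}.
\end{align}
Further, let $\cB_p=\cA_p+\cE_p$, $\mathbf f_{pq}=\int d\mu\,\psi_p\psi_qf$, $\mathbf\Omega=\mathrm{diag}(\omega_p)$ and $\Delta_p=\omega_p-\omega_0$. Coherence is measured by $c_{pq}(t)=\langle\hat a_p^\dagger(t)\hat a_q(0)\rangle$. The coherence time $\tau$ is the first time at which $g^{(1)}(t)=c_{00}(t)/n_0$ falls to $1/e$ in modulus.

If $f$ is replaced by its mean, then $\mathbf c(t)$ and the steady state $\mathbf n=\mathbf c(0)$ satisfy~\cite{Tang2}
\be
\dot{\mathbf c}=-\mathbf K\mathbf c,\qquad
\mathbf K\mathbf n+\mathbf n\mathbf K^\dagger=\mathbf D,
\label{frozen}
\ee
with $\mathbf K=-i\mathbf\Omega-\mathbf G/2$ and $D_{pq}=\mathbf f_{pq}(\cE_p+\cE_q)/2$. The $00$ element of the second equation reads $2\,\mathrm{Re}(\mathbf{Kn})_{00}=\cE_0\mathbf f_{00}$. Inserting it into the first gives
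\be
-\frac{d}{dt}\ln|c_{00}(t)|\Big|_{t=0^+}=\frac{\cE_0\mathbf f_{00}}{2n_0}.
\label{slope}
\ee
This is the Schawlow--Townes rate, and it holds for arbitrary intermode correlations. Reference~\cite{Tang} uses instead the diagonal rate $-G_{00}/2=\cE_0\mathbf f_{00}/2n_e$, where $n_e$ is the population that the mode would have without correlations. That rate is too large by the factor $n_0/n_e$. The terms $G_{0j}n_{j0}$ that sustain the population also sustain $c_{00}(t)$, and they cannot be kept in one equation and dropped from the other.

The conclusion extends to all times. Let $\mathbf K$ have eigenvalues $k_j$ with $\mathrm{Re}\,k_j>0$ and distinct imaginary parts, separated by at least $\delta$. Let $\mathbf\Pi_j$ be its spectral projectors. Equation~\eqref{frozen} gives $\mathbf\Pi_j\mathbf n\mathbf\Pi_l^\dagger=\mathbf\Pi_j\mathbf D\mathbf\Pi_l^\dagger/(k_j+k_l^*)$, and therefore
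\be
c_{00}(t)=\sum_jW_je^{-k_jt}+b(t),\quad
\mathrm{Re}\,k_j=\frac{R_j}{2W_j},
\label{lines}
\ee
where $R_j=(\mathbf\Pi_j\mathbf D\mathbf\Pi_j^\dagger)_{00}$. The terms with $j\ne l$ obey $|b(t)|\le\|\mathbf D\|(\sum_j\|\mathbf\Pi_j\|)^2/\delta$, a bound that does not involve the populations. A line carrying $W_j$ photons thus lives for the time $2W_j/R_j$, with $R_j\le\|\mathbf\Pi_j\|^2\|\mathbf D\|$. This is the excess-noise argument of Petermann and Siegman~\cite{Petermann,Siegman}. The factor $\|\mathbf\Pi_j\|^2$ stays finite when another eigenvalue approaches the imaginary axis at a different frequency. The factorized model therefore has no collapse at a second threshold.

Fluctuations of the dye change this. The system-size expansion of the master equation (Appendix~A) gives, for $\alpha_p=a_p/\sqrt N$,
\begin{align}
\dot{\bm\alpha}&=(-i\mathbf\Omega+\mathbf G/2)\,\bm\alpha+\text{noise},\nonumber\\
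\dot f&=\Gamma_\uparrow(1-f)-\Gamma_\downarrow f
-\sum_{p,q}\psi_p\psi_qg_q\,\mathrm{Re}(\alpha_p^*\alpha_q)+\text{noise},
\label{langevin}
\end{align}
with noise covariance of order $1/N$. All results below are derived from these Langevin equations.

Without noise, a condensate is a solution $\bm\alpha=\bar{\bm\alpha}e^{-i\omega t}$ with $\bar\alpha_0\neq0$ and constant $f$. It may contain any admixture of excited modes. At the threshold of a second mode, a simple pair $\lambda/2\pm i\nu$ of its stability exponents, with $\nu\ne0$, crosses the imaginary axis as the pump rate grows. All other exponents, except the zero of the global phase, are taken to have negative real parts. In suitable coordinates, the amplitude $Z$ of the new mode and the phase $\Phi$ of the condensate obey
\begin{align}
\dot Z&=(\lambda/2-i\nu)Z-(\beta/2+i\beta')|Z|^2Z+\dots,\nonumber\\
\dot\Phi&=\omega+\chi|Z|^2+\dots,
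\label{nf}
\end{align}
and the noise gives $\langle|dZ|^2\rangle=R\,dt/N$. The onset is assumed to be continuous, $\beta>0$, and the noise covariance positive definite. These assumptions are verified below for a harmonic trap. Define
\be
t_*=\sqrt{\frac{N}{\beta R}},\qquad
\theta=\lambda t_*,\qquad
\eta=\frac{\chi}{\beta}.
\ee
The number $\theta$ measures the distance from threshold, and $\eta$ measures how strongly the new mode pulls the frequency of the condensate.

The main result is the following. \emph{Prepare the noise-free condensate, wait for a time $s_0t_*$, and then measure $g^{(1)}$. Let $N\to\infty$ at fixed $\theta$, and then $s_0\to\infty$. Then $n_0/N\to|\bar\alpha_0|^2$ and, uniformly on bounded intervals of $s\geq0$,}
\be
e^{-i\omega st_*}g^{(1)}(st_*)\to
\cC(s)=\Big\langle \exp\Big[i\eta\!\int_0^s\! x(s')\,ds'\Big]\Big\rangle ,
\label{main}
\ee
\emph{where $x\geq0$ is the stationary solution of the It\^o equation}
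\be
dx=(1+\theta x-x^2)\,ds+\sqrt{2x}\,dW .
\label{x}
\ee
\emph{If $\chi\ne0$, then $\cC(s)$ decays exponentially and $\tau$ is of order $\sqrt N$. At any fixed pump rate at which the condensate is linearly stable, $\tau$ is at least of order $N$.}

The proof is in Appendices~B and C, and the reason for the result is simple. At threshold the new mode holds $n_*x$ photons, with $n_*=Rt_*\propto\sqrt N$, and this number wanders on the time scale $t_*$. It shifts the condensate frequency by an amount of order $N^{-1/2}$ for a time of order $N^{1/2}$. The accumulated phase is of order one, however large the condensate is.

Equation~\eqref{x} is the familiar intensity process of a laser at threshold~\cite{Risken}, and limits of this kind at a Hopf bifurcation are derived in Refs.~\cite{DT,AD}. The statistics of $\int x\,ds$ were computed by Lax and Zwanziger for photon counting~\cite{LZ}. What Eq.~\eqref{main} adds is that these statistics fix the line shape of a different, macroscopically occupied mode.

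For weak coupling the line is Lorentzian, and
\begin{align}
\frac1\tau&=\frac{\eta^2\sigma(\theta)}{t_*}\,[1+O(\eta^2)],\label{tau}\\
\sigma(\theta)&=\int_0^\infty\!\frac{dx}{xP(x)}\Big[P(x)-P(0)\!\int_x^\infty\!P(x')\,dx'\Big]^2,
\label{sigma}
\end{align}
where $P(x)\propto e^{\theta x-x^2/2}$ is the normalized stationary density on $x\geq0$. Let $n_m$ be the mean population of the new mode. For $\theta\to-\infty$ one finds $\sigma\simeq|\theta|^{-3}$, so that $1/\tau\simeq(\chi/N)^2n_m^3/R$ with $n_m=R/|\lambda|$. For $\theta\to+\infty$ one finds $\sigma\simeq1/\theta$, so that $1/\tau\simeq\eta^2R/n_m$ with $n_m=N\lambda/\beta$. The cubic law~\cite{KP} and the inverse law~\cite{Pick} are thus the two tails of one finite curve. Between them $\sigma$ is of order one; for example, $\sigma(2)>0.38$.

The coherence time therefore falls as the second threshold is approached, passes through a minimum, and then recovers. At the minimum, the rate~\eqref{tau} exceeds the Schawlow--Townes rate by a factor of order $\eta^2n_0/n_*\propto\sqrt N$. For strong coupling the line is not Lorentzian. Then $\cC(s/\eta)\to\int P(x)e^{isx}dx$, and the spectrum is the truncated Gaussian $P$ itself.

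It remains to find $\chi$. If the terms $p\neq q$ are dropped from the model, the phase of the ground mode advances at exactly $\omega_0$, apart from noise, and $\chi=0$. Intermode correlations are thus necessary for this collapse.

Their contribution is explicit when the frequency differences are distinct and of a size $\Delta$ that is large compared with all rates. Let the dye be uniform, $\int d\mu\,\psi_p\psi_q=\delta_{pq}$, and let mode $m$ be the one at threshold. The dye relaxes at the rate $\Lambda=\Gamma_\uparrow+\Gamma_\downarrow+\cB_0\psi_0^2|\bar\alpha_0|^2$. The new mode burns a hole $\delta f=-u|Z|^2$ with
\be
u(\mathbf r)=\frac{\psi_m^2g_m-\gamma\,\psi_0^2g_0}{\Lambda},
\label{u}
\ee
where the constant $\gamma$ is fixed by gain clamping, $\int d\mu\,\psi_0^2u=0$. To leading order in $1/\Delta$, Appendix~D gives $R=\cE_m\mathbf f_{mm}$, $\beta=\cB_m\int d\mu\,\psi_m^2u$ and
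\begin{align}
\chi={}&\sum_{j\geq1}\cB_j\,\frac{\mathrm{Im}\,n_{0j}}{n_0}\int\! d\mu\,\psi_0\psi_ju\nonumber\\
&-\frac{\cB_m}{4\Delta_m}\int\! d\mu\,\psi_0^2\psi_m^2(g_0+g_m).
\label{chi}
\end{align}
The first term contains the static correlations $n_{0j}/n_0=G_{j0}/2i\Delta_j$ emphasized in Ref.~\cite{Tang}. They raise the frequency of the condensate, and the hole burnt by the new mode modulates this shift. The second term is the population pulsation~\cite{Lamb} driven by the beat of the two modes.

As an example, take a one-dimensional harmonic trap, $\Delta_p=p\Delta$, with a uniform pump. Let the unsaturated gain fall by $d\ll\kappa$ from each mode to the next. For large $\Delta$ all the assumptions made above hold, the first excited mode condenses second, and for many modes
\be
\eta=-\frac1\Delta\Big[\Big(\frac{2}{\sqrt3}-1\Big)d+\frac{\Gamma_\uparrow+\Gamma_\downarrow}{2}\Big].
\label{example}
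\ee
The two terms have the same sign and cannot cancel. Hence $\tau$ falls from order $N$ to order $\sqrt N$ in this trap, while $n_0$ rises with the pump rate.

The prediction can be tested without a model of the dye. Above the second threshold, Eq.~\eqref{nf} gives $|Z|^2=\lambda/\beta$, so the condensate frequency acquires the extra shift $\eta\lambda$. The kink in frequency at threshold therefore measures $\eta$. The population and linewidth of the new mode below threshold give $R$ and $\lambda$, and its growth above threshold gives $N/\beta$. No parameter of Eq.~\eqref{main} is then left free.

The limit requires $t_*$ to exceed all other relaxation times, including that of the dye, and a deep collapse requires $\eta^2n_0\gg n_*$. These conditions favor large condensates. The few-photon experiment of Ref.~\cite{Walker} has a slowly relaxing dye and lies outside this limit, so no claim is made here to account for its data. Equations~\eqref{slope} and \eqref{lines} hold at any $N$, and they show that static correlations in the factorized model do not supply the missing explanation. Slow reservoirs, and degenerate modes that reach threshold together, are natural next cases.

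\medskip
\emph{Appendix A: Langevin equations.}---With $\hat H=\sum_p\omega_p\hat a_p^\dagger\hat a_p$ and $\mathcal D[\hat o]\rho=\hat o\rho\hat o^\dagger-\{\hat o^\dagger\hat o,\rho\}/2$, the master equation is~\cite{KK16,Tang2}
\begin{align}
\dot\rho={}&-i[\hat H,\rho]+\kappa\sum_p\mathcal D[\hat a_p]\rho\nonumber\\
&+\sum_i\big(\Gamma_\uparrow(\mathbf r_i)\mathcal D[\hat\sigma_i^+]+\Gamma_\downarrow\mathcal D[\hat\sigma_i^-]\big)\rho\nonumber\\
&+\frac1{2N}\sum_{i,p,q}\psi_p(\mathbf r_i)\psi_q(\mathbf r_i)
\big(\cA_q[\hat a_q\hat\sigma_i^+\rho,\hat a_p^\dagger\hat\sigma_i^-]\nonumber\\
&\qquad+\cE_p[\hat a_p^\dagger\hat\sigma_i^-\rho,\hat a_q\hat\sigma_i^+]+\mathrm{h.c.}\big).
\end{align}
Each dissipative term acts on an observable $X$ as $\tfrac12([L'^\dagger,X]L+L^\dagger[X,L'])$ for a pair of jump operators $L,L'$. Applied to $\hat a_p$ and to the number of excited molecules in a cell, this gives the drift in Eq.~\eqref{langevin}, up to terms of order $1/N$.

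On a product $XY$, the same term departs from the Leibniz rule by $\tfrac12([L'^\dagger,X][Y,L]+[L^\dagger,X][Y,L'])$. Symmetrizing in $X$ and $Y$ gives the noise. Put $v_p=\cE_pf+\cA_p(1-f)$ and $T_{pq}(\mathbf r)=\psi_p\psi_q(v_p+v_q)/2$. For a cell $l$ of weight $\mu_l$, the nonzero covariances are
\begin{align}
N\langle d\bm\alpha\,d\bm\alpha^\dagger\rangle&=\tfrac12\Big(\kappa+\int d\mu\,\mathbf T\Big)dt,\nonumber\\
N\langle d\bm\alpha\,df_l\rangle&=-\tfrac12\mathbf T(\mathbf r_l)\bm\alpha\,dt,\label{noise}\\
N\mu_l\langle df_l^2\rangle&=[\Gamma_\uparrow(1-f_l)+\Gamma_\downarrow f_l+\bm\alpha^\dagger\mathbf T(\mathbf r_l)\bm\alpha]\,dt.\nonumber
\end{align}
For mode-independent rates, the $\mathbf T$ terms come from one complex noise per cell and are positive semidefinite. Loss and pump make the total positive definite, and it stays so when the rates depend weakly on the mode.

This is the standard system-size truncation~\cite{Carmichael}. It omits third and higher derivatives with coefficients $O(N^{-2})$. On functions that vary on the critical scale $|Z|\sim N^{-1/4}$, these contribute $O(N^{-3/4})$ over the time $t_*$. Operator ordering changes $c_{00}$ by $O(1)$, against $n_0\propto N$.

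Equation~\eqref{langevin} is needed only near the condensate. Elsewhere it may be continued in any way that keeps $\langle|\bm\alpha|^4\rangle$ bounded. This reflects the fact that the total excitation is fed only by the pump and decays at a rate of at least $\min(\kappa,\Gamma_\downarrow)$.

\medskip
\emph{Appendix B: Proof of Eq.~\eqref{main}.}---Write $\alpha_0=|\alpha_0|e^{-i\phi}$, and collect $|\alpha_0|$, $\alpha_je^{i\phi}$ ($j\geq1$) and $f$ in a real vector $y$. The condensate is a fixed point $\bar y$. By phase invariance,
\begin{align}
dy&=[F(y)+O(N^{-1})]\,dt+N^{-1/2}\Sigma(y)\,d\mathbf W,\nonumber\\
d\phi&=[w(y)+O(N^{-1})]\,dt+O(N^{-1/2})\,d\mathbf W,
\end{align}
with $F$, $w$ and $\Sigma$ smooth near $\bar y$. Choose linear coordinates $(z,z^*,\xi)$ for $y-\bar y$ in which the Jacobian has blocks $\lambda/2-i\nu$, $\lambda/2+i\nu$ and a stable matrix $J$. Set $\epsilon=|z|+|\xi|^{1/2}$.

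There are polynomials $Z=z+O(|y-\bar y|^2)$ and $Y=O(|y-\bar y|)$ such that
\begin{align}
F\cdot\nabla Z&=(\lambda/2-i\nu)Z-(\beta/2+i\beta')|Z|^2Z+O(\epsilon^4),\nonumber\\
w+F\cdot\nabla Y&=\omega+\chi|Z|^2+O(\epsilon^3).
\label{nf2}
\end{align}
They are built by removing monomials in order of increasing degree. In the first line, the divisors at $\lambda=0$ are $-i\nu(a-b-1)$ for $z^az^{*b}$ with $a+b=2,3$, $J$ for $z\xi$, and $J+2i\nu$ for $z^*\xi$. Only the divisor of $|z|^2z$ vanishes. In the second line they are $-i\nu(a-b)$ for $a+b=1,2$, and $J$ for $\xi$. Only the divisor of $|z|^2$ vanishes. All other nonlinear monomials lie within the stated errors. With $\Phi=\phi+Y$, this defines the coefficients of Eq.~\eqref{nf}. The noise on $Z$ is $N^{-1/2}\mathbf b\cdot d\mathbf W$ with $\mathbf b=\Sigma^{T}\nabla Z$, and $R=|\mathbf b(\bar y)|^2>0$.

Put $x_N=\beta t_*|Z|^2$ and $s=t/t_*$, and consider a bounded range of $s$. Stop the process when $x_N$ reaches a fixed level $x_{\max}$ or $|\xi|$ reaches $N^{-2/5}$. Until then $|z|=O(N^{-1/4})$ and $\epsilon=O(N^{-1/5})$.

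The second stopping condition is met with vanishing probability. Indeed,
\be
d\xi=[J\xi+O(|z|^2+|\xi|^2+N^{-1})]\,dt+O(N^{-1/2})\,d\mathbf W .
\ee
Since $J$ is stable, the drift terms contribute $O(N^{-1/2})$ to $\xi$. The maximum of the stochastic convolution over a unit time interval has sixth moment $O(N^{-3})$. Markov's inequality, summed over $O(\sqrt N)$ intervals, bounds the probability by $O(N^{1/2-3+12/5})=O(N^{-1/10})$.

It\^o's formula and Eq.~\eqref{nf2} give
\be
dx_N=[1+\theta x_N-x_N^2+O(N^{-1/20})]\,ds+d\mathcal M,
\ee
where the largest error is of size $t_*^2|Z|\epsilon^4$. The martingale $\mathcal M$ has quadratic variation
\be
d\langle\mathcal M\rangle=\frac{2\beta^2t_*^2}{N}\big[|Z|^2|\mathbf b|^2+\mathrm{Re}(Z^{*2}\,\mathbf b\cdot\mathbf b)\big]dt .
\ee
The first term is $2x_N\,ds\,[1+o(1)]$. In the second, $\mathbf b$ can be replaced by $\mathbf b(\bar y)$ with an integrated error $O(\epsilon)$. It\^o's formula also gives
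\be
d(Z^2)=[-2i\nu Z^2+O(N^{-1})]\,dt+O(N^{-3/4})\,d\mathbf W .
\ee
Integrating shows that $\int Z^2dt=O(N^{-1/2})$ in probability, uniformly in the upper limit. The second term therefore vanishes in the limit.

The integrated drift and quadratic variation of $x_N$ thus approach those of Eq.~\eqref{x}, up to the hitting time of any level $x_{\max}$. Equation~\eqref{x} has a unique solution in law, and it does not explode. These are the conditions of the diffusion approximation theorem (Ref.~\cite{EK}, Chap.~7, Theorem~4.1), by which the paths $x_N$ converge in law to that solution, started at zero. The probability of stopping then vanishes as $x_{\max}\to\infty$.

For the phase, $\chi|Z|^2dt=\eta x_N\,ds$. Over a time $O(t_*)$, the remainder in Eq.~\eqref{nf2} contributes $O(t_*\epsilon^3)=O(N^{-1/10})$ and the direct noise contributes $O(N^{-1/4})$. Both $Y$ and $|\alpha_0|-|\bar\alpha_0|$ are $O(\epsilon)$. With $t_0=s_0t_*$, it follows that
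\be
e^{-i\omega st_*}\alpha_0^*(t_0+st_*)\,\alpha_0(t_0)\to|\bar\alpha_0|^2e^{\,i\eta\int_{s_0}^{s_0+s}x\,ds'}
\ee
in law, as a process in $s$. The bound on $\langle|\bm\alpha|^4\rangle$ gives convergence of the means. The diffusion $x$ is ergodic, so $s_0\to\infty$ yields Eq.~\eqref{main}.

At a fixed pump rate with a stable Jacobian, a linear $Y$ gives $w+F\cdot\nabla Y=\omega+O(|y-\bar y|^2)$. Let $V$ be a positive quadratic Lyapunov function of the Jacobian. Near $\bar y$, the It\^o drifts of $V$ and $V^2$ are at most $-C_1V+C_2/N$ and $C_3/N^2$, with positive constants $C_i$. The second bound shows that $y$ leaves any small neighborhood of $\bar y$ before a time $O(N)$ with probability $O(1/N)$. The first gives $\langle\int_0^t|y-\bar y|^2dt'\rangle=O(t/N)$ up to that exit. Hence the mean of $|\Phi(t)-\Phi(0)-\omega t|$ is $O(t/N+\sqrt{t/N})$, and $\tau$ is at least a constant times $N$.

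\medskip
\emph{Appendix C: The limiting line.}---The generator of Eq.~\eqref{x} is $\cL=P^{-1}\partial_x\,xP\,\partial_x$, which is self-adjoint in $L^2(P\,dx)$. The Feynman--Kac formula gives
\be
\cC(s)=\langle1,e^{s(\cL+i\eta x)}1\rangle .
\ee
In the variable $\sqrt x$, $-\cL$ is equivalent to a radial two-dimensional Schr\"odinger operator whose potential grows as $x^3$. It has compact resolvent, and multiplication by $x$ has relative bound zero. Thus $\cL+i\eta x$ has discrete spectrum and generates an analytic contraction semigroup~\cite{Kato}.

A normalized eigenfunction $h$ with eigenvalue $-\zeta$ satisfies $\mathrm{Re}\,\zeta=\int xP|h'|^2dx$. This vanishes only for constant $h$, which is not an eigenfunction when $\eta\ne0$. Only finitely many eigenvalues have $\mathrm{Re}\,\zeta\le1$, so $\cC$ decays exponentially. Since $\cC$ is continuous and $\cC(0)=1$, the ratio $\tau/t_*$ stays between two positive constants. The strong-coupling form of $\cC$ follows from $\eta\int_0^{s/\eta}x\,ds'\to sx(0)$.

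For small $\eta$, analytic perturbation of the simple eigenvalue zero gives $\cC(s)=e^{-\zeta s}+O(\eta^2)$ uniformly in $s$. Here $\mathrm{Re}\,\zeta=\eta^2\sigma+O(\eta^4)$ is even in $\eta$, and
\be
\sigma=\langle x-\bar x,(-\cL)^{-1}(x-\bar x)\rangle,
\ee
with $\bar x$ the mean of $x$. The solution of $-\cL h=x-\bar x$ has $xPh'=Q$, where $Q(x)=\int_x^\infty(x'-\bar x)P\,dx'$. Therefore $\sigma=\int Q^2/(xP)\,dx$. The identity $P'=(\theta-x)P$ gives $\bar x=\theta+P(0)$ and $Q=P-P(0)\int_x^\infty P\,dx'$. This proves Eqs.~\eqref{tau} and \eqref{sigma}.

For $\theta\to-\infty$, $P\simeq|\theta|e^{-|\theta|x}$ and $Q\simeq xe^{-|\theta|x}$, so $\sigma\simeq|\theta|^{-3}$. For $\theta\to\infty$, $Q\simeq P$ around the peak at $x=\theta$, so $\sigma\simeq1/\theta$. The rest of the integral is negligible because $0\le Q\le P$ everywhere and $Q\le\bar x\,xP$ for $x<1$.

Finally, $\int Q\,dx=\mathrm{Var}\,x=1-\bar xP(0)$, and the Cauchy--Schwarz inequality gives $\sigma\geq(\mathrm{Var}\,x)^2/\bar x$. At $\theta=2$, $P(0)\approx0.0552$, and the bound exceeds $0.38$.

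\medskip
\emph{Appendix D: Resolved modes.}---For large $\Delta$, the leading part of the Jacobian has eigenvalues $\mp i\Delta_p$ on the excited modes and zero on $I_0=|\alpha_0|^2$ and $f$. First-order perturbation theory gives the exponents $G_{pp}/2\mp i\Delta_p+O(1/\Delta)$, together with those of
\be
\delta\dot I_0=\cB_0I_0\!\int\! d\mu\,\psi_0^2\,\delta f,\quad
\delta\dot f=-\Lambda\,\delta f-\psi_0^2g_0\,\delta I_0 .
\label{slow}
\ee
Equation~\eqref{slow} is stable if $g_0>0$ in every cell. The function $\delta I_0^2/(\cB_0I_0)+\int d\mu\,\delta f^2/g_0$ then has derivative $-2\int d\mu\,\Lambda\,\delta f^2/g_0$, which vanishes identically only on the zero solution. The second threshold lies at $G_{mm}=0$ to leading order, and there Eq.~\eqref{noise} gives $R=\cE_m\mathbf f_{mm}$.

The coefficients $\beta$ and $\chi$ can be read from the noise-free branch above threshold, on which $\lambda=\beta|Z|^2$ and the carrier frequency is shifted by $\chi|Z|^2$. Expand this solution as
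\be
\bm\alpha=e^{-i\omega t}\sum_k\bm\alpha^{(k)}e^{-ik\nu t},\quad
f=\sum_kf^{(k)}e^{-ik\nu t},
\ee
with $\alpha_0^{(0)}=\sqrt{I_0}$, $\alpha^{(1)}_m=Z$ and $\nu\simeq\Delta_m$. The dye equation at frequency $\nu$ gives
\be
f^{(1)}=\frac{\psi_0\psi_m(g_0+g_m)\sqrt{I_0}\,Z}{2i\Delta_m}+O(\Delta^{-2}).
\label{f1}
\ee
The sideband $\bm\alpha^{(-1)}$ lies below the ground mode and is $O(Z/\Delta^2)$. The sideband $\bm\alpha^{(2)}$ is at most $O(Z^2/\Delta)$, even if it is resonant with a damped mode. Neither contributes at the order kept.

At fixed pump rate, the mean dye equation gives $\delta f^{(0)}=-(\psi_m^2g_m|Z|^2+\psi_0^2g_0\,\delta I_0)/\Lambda$. The ground mode stays clamped, $\delta G_{00}=0$, which yields Eq.~\eqref{u}. The condition $G_{mm}=0$ then yields $\beta=\cB_m\int d\mu\,\psi_m^2u$.

In the equation for $\bm\alpha^{(0)}$, the mean dye produces the admixtures $\alpha_j/\alpha_0=G_{j0}/2i\Delta_j$. The oscillating dye scatters the new mode into the carrier through the term $\tfrac12\cB_mZ\int d\mu\,\psi_0\psi_mf^{(1)*}$. With Eq.~\eqref{f1}, the carrier frequency becomes
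\begin{align}
\omega={}&\omega_0+\sum_{j\geq1}\frac{G_{0j}G_{j0}}{4\Delta_j}\nonumber\\
&-\frac{\cB_m|Z|^2}{4\Delta_m}\int\! d\mu\,\psi_0^2\psi_m^2(g_0+g_m)+O(\Delta^{-2}).
\end{align}
For uniform dye, $G_{0j}=\cB_j\mathbf f_{0j}$ and $G_{j0}=\cB_0\mathbf f_{0j}$. Inserting $\delta f^{(0)}=-u|Z|^2$ gives Eq.~\eqref{chi}.

In the harmonic example, let $r$ be the position in oscillator lengths and $d\mu=dr$. The conditions to be checked are strict inequalities, so the cells may be taken fine enough to replace sums by integrals. Let the unsaturated net gains be $\bar G-pd$, with $\bar G$ of order $d$ and increasing with the pump rate. Up to relative errors $O(d/\kappa)$, one has $g_p=\kappa>0$, $\cB_p=\cB$ and $\Lambda=\Gamma_\uparrow+\Gamma_\downarrow$. The rates are nearly mode independent, so the noise is positive definite.

The hole burnt by the condensate is proportional to $\psi_0^2$. Clamping gives $I_0\propto\bar G$ and
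\be
G_{pq}=(\bar G-pd)\delta_{pq}-\bar G\,O_{pq},
\ee
where $O_{pq}=\sqrt{2\pi}\int dr\,\psi_0^2\psi_p\psi_q$. Since $O_{11}=1/2$, the gain $G_{11}$ crosses zero at $\bar G=2d$. At that point $G_{pp}<(2-p)d\le0$ for $p\geq2$. Hence $m=1$, $u=(\kappa/\Lambda)(\psi_1^2-\psi_0^2/2)$ and
\be
\beta=\frac{\cB\kappa}{2\sqrt{2\pi}\,\Lambda}>0 .
\ee
The Hermite generating function and the integral $\int dr\,e^{2rt-t^2-2r^2}=\sqrt{\pi/2}\,e^{-t^2/2}$ give
\begin{align}
&O_{0,2k}^2=16^{-k}\binom{2k}{k},\nonumber\\
&\int\! dr\,\psi_0\psi_{2k}u=-\frac{\kappa\,k\,O_{0,2k}}{\sqrt{2\pi}\,\Lambda},
\end{align}
and the overlaps with odd modes vanish. Equation~\eqref{chi} then gives
\be
\eta=-\frac d\Delta\sum_{1\le k<M/2}O_{0,2k}^2-\frac{\Lambda}{2\Delta},
\ee
which is negative for every $M\geq2$. As $M$ grows, the sum tends to $2/\sqrt3-1$, which is Eq.~\eqref{example}.

\end{document}
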